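\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title{Undecidability of meromorphic and analytic integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that no algorithm decides whether a polynomial vector field with rational coefficients is meromorphically integrable in the non-Hamiltonian sense, or whether a polynomial Hamiltonian system is meromorphically integrable à la Liouville. The same holds for holomorphic and for real analytic integrability. The problem is already undecidable in a fixed dimension, for quadratic vector fields and for natural Hamiltonians with a cubic potential.

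\medskip
\noindent\textbf{Résumé.}
Aucun algorithme ne décide de l'intégrabilité méromorphe, holomorphe ou analytique réelle des systèmes polynomiaux à coefficients rationnels, hamiltoniens ou non. C'est déjà le cas en dimension fixée, pour les champs de vecteurs quadratiques et les potentiels cubiques.

\section{Introduction}

Morales, Ramis and Simó \cite{MR,MRS} proved that meromorphic integrability of a Hamiltonian system forces the differential Galois groups of its variational equations to be virtually Abelian. Ayoul and Zung \cite{AZ} carried this over to arbitrary vector fields. Later work has sought to make the condition effective \cite{ADW} and to find converses to it \cite{Combot}. Behind these efforts lies a basic question: is there a procedure which tells, from its equations, whether a polynomial system is integrable? This note shows that there is none.

The proof runs as follows. A vector field with a complete complex flow is integrable as soon as it has a \emph{time function}, that is, an entire function which increases at unit rate along the solutions. We build a system of forced oscillators in which certain velocities drift, at each period, by amounts depending on the initial data. The drifts can all vanish together exactly when a prescribed Diophantine equation is solvable. If it is not solvable, they can be combined into a time function. If it is solvable, there is a periodic orbit, and a rescaling near this orbit brings out an Airy equation whose Galois group rules out integrability. This leads to:

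\begin{theorem}\label{thm:undecidable}
There is no algorithm which decides
\begin{itemize}
\item[(a)] whether a given polynomial vector field with rational coefficients is meromorphically integrable on $\bbC^m$ in the non-Hamiltonian sense;
\item[(b)] whether a given Hamiltonian
\[
H=\frac12\sum_{j=1}^n \epsilon_jp_j^2+V(q_1,\dots,q_n),\qquad \epsilon_j=\pm1,\quad V\in\bbQ[q_1,\dots,q_n],
\]
is meromorphically integrable à la Liouville on $\bbC^{2n}$.
\end{itemize}
This is already so for quadratic vector fields and cubic potentials, with suitable fixed $m$ and $n$. It remains so if meromorphic integrability is replaced by holomorphic integrability, or by real analytic integrability on the real phase space.
\end{theorem}

These degrees are the lowest for which the equations of motion are nonlinear. Over $\bbC$ the signs $\epsilon_j$ can be removed, so (b) also holds for $\frac12\sum p_j^2+V(q)$ with $V$ a cubic polynomial over $\bbQ(i)$. Theorem \ref{thm:undecidable} comes from a more precise statement.

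\begin{theorem}\label{thm:pencil}
Let $S\subset\bbN$ be a recursively enumerable set. From a Turing machine enumerating $S$ one can compute an integer $d$ and a polynomial map $F:\bbC^d\to\bbC^d$ of degree $2$, with rational coefficients, having the following property. For $\lambda\in\bbR$, let $X_\lambda$ be the vector field on $\bbC^{2d}$ given by the Newton equations
\[
\ddot q=F(q)-(\lambda,0,\dots,0),
\]
and let
\begin{equation}\label{eq:H}
H_\lambda=\sum_{j=1}^d p_jP_j-\sum_{j=1}^d Q_jF_j(q)+\lambda Q_1
\end{equation}
be the Hamiltonian with positions $(q,Q)$ and conjugate momenta $(p,P)$.
\begin{itemize}
\item[(i)] If $\lambda\notin S$, then $X_\lambda$ has $2d-1$ functionally independent entire first integrals, and $H_\lambda$ is integrable à la Liouville with entire first integrals. All these functions are real on the real phase space.
\item[(ii)] If $\lambda\in S$, then each of the two systems has a real periodic orbit such that the system is not meromorphically integrable in any connected complex neighborhood of that orbit.
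\end{itemize}
\end{theorem}

For instance, there is a cubic potential which, after adding a uniform force of strength $\lambda\in\bbN$, is integrable exactly when $\lambda$ is prime. The Riemann hypothesis and the consistency of ZFC each assert that a certain Turing machine never halts (see \cite{DMR} for the first). Each of them is therefore equivalent to the integrability of a single cubic potential, which can be written down.

Undecidability of integration by quadratures was obtained earlier by da Costa and Doria \cite{CD}. Their Hamiltonians involve sines and absolute values, and by Richardson's theorem \cite{Richardson} one cannot even decide whether two such expressions are equal. No such difficulty is present in a polynomial over $\bbQ$. Hilbert's tenth problem also arises when one asks whether some member of a parametrized family of linear differential equations has a polynomial solution \cite{Boucher}. The undecidability results of \cite{Moore,GBC,Tao} concern the fate of individual trajectories. We know of no earlier undecidability theorem for the integrability of a given polynomial system.

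The result has three limits. The kinetic energy in \eqref{eq:H} is indefinite, so real potentials with positive kinetic energy are not covered. Nothing is proved about $C^\infty$ integrability. Nothing is proved about integrability by rational functions either: rationally integrable systems form a recursively enumerable set, so Theorem \ref{thm:pencil} has no analogue for them.

Sections 2 and 3 give a sufficient condition for integrability and a sufficient condition for non-integrability. Section 4 constructs systems which always satisfy one of the two, and Section 5 completes the proofs.

\section{Non-Hamiltonian integrability and time functions}

We use the notion of integrability of \cite{Bogoyavlenskij,AZ}. A holomorphic vector field $X$ on a connected complex manifold of dimension $m$ is \emph{meromorphically integrable} if, for some $k\ge1$, there are commuting meromorphic vector fields $X_1=X,X_2,\dots,X_k$, independent at a generic point, which have $m-k$ functionally independent meromorphic first integrals in common. A Hamiltonian with $n$ degrees of freedom is \emph{meromorphically integrable à la Liouville} if it has $n$ functionally independent meromorphic first integrals in involution. Holomorphic and real analytic integrability are defined in the same way. Real analytic data extend to a complex neighborhood of the real phase space, so the conclusion of Theorem \ref{thm:pencil}(ii) excludes all three kinds of integrability.

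The \emph{cotangent lift} $\hat X$ of $X$ is the Hamiltonian vector field of the function $h_X(z,\pi)=\langle\pi,X(z)\rangle$ on the cotangent bundle. Its flow is the cotangent lift of the flow of $X$, and it restricts to $X$ on the zero section. We will use the following observation of Ayoul and Zung.

\begin{prop}[\cite{AZ}]\label{prop:lift}
If $X$ is integrable by means of vector fields $X_1,\dots,X_k$ and first integrals $I_1,\dots,I_{m-k}$, then $\hat X$ is integrable à la Liouville by means of $h_{X_1},\dots,h_{X_k},I_1,\dots,I_{m-k}$.
\end{prop}

For a Newton system $\dot q=v$, $\dot v=F(q)$, let $p$ and $R$ be the coordinates dual to $q$ and $v$. Then $h_X=\langle p,v\rangle+\langle R,F(q)\rangle$. The substitution $Q=-R$, $P=v$ is symplectic and turns $h_X$ into $\langle p,P\rangle-\langle Q,F(q)\rangle$. Thus \eqref{eq:H} is the Hamiltonian of $\hat X_\lambda$.

Call a vector field $X$ on $\bbC^m$ \emph{complete} if its flow $\phi_t(z)$ is holomorphic on all of $\bbC\times\bbC^m$. A \emph{time function} of $X$ is an entire function $\tau$ with $X(\tau)=1$.

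\begin{prop}\label{prop:time}
Let $X$ be a complete polynomial vector field on $\bbC^m$ with real coefficients. If $X$ has a time function, then it has $m-1$ functionally independent entire first integrals which are real on $\bbR^m$.
\end{prop}

\begin{proof}
Replacing $\tau(z)$ by $\frac12\bigl(\tau(z)+\overline{\tau(\bar z)}\bigr)$, we may assume that $\tau$ is real on $\bbR^m$. The map $\Pi(z)=\phi_{-\tau(z)}(z)$ is entire and sends $\bbR^m$ to $\bbR^m$. It is constant along the orbits, because $\tau\circ\phi_t=\tau+t$. It is a retraction onto the smooth hypersurface $\{\tau=0\}$, so it has rank $m-1$ along this hypersurface. Hence $m-1$ of its components are functionally independent.
\end{proof}

\begin{lemma}\label{lem:average}
Let $X$ be complete. If an entire function $\rho$ satisfies $\rho\circ\phi_{2\pi}=\rho+1$, then $X$ has a time function.
\end{lemma}

\begin{proof}
The function $\tau=\int_0^{2\pi}\rho\circ\phi_t\,dt$ is entire, and $X(\tau)=\rho\circ\phi_{2\pi}-\rho=1$.
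\end{proof}

\section{Periodic orbits and differential Galois groups}

Two known results are needed in this section. The first is the algebraic form of the Morales--Ramis theorem, in which irregular singular points at infinity are allowed \cite{MR,Casale}.

\begin{theorem}[Morales--Ramis]\label{thm:MR}
Suppose that a polynomial Hamiltonian on $\bbC^{2m}$ has $m$ functionally independent rational first integrals in involution. Let $\Gamma$ be an irreducible algebraic curve given by a non-stationary solution. Then the differential Galois group of the variational equation along $\Gamma$, over the field of rational functions on $\Gamma$, is virtually Abelian.
\end{theorem}

To state the second, give positive integer weights to the coordinates of $\bbC^N$. A nonzero meromorphic germ $I=I'/I''$ at the origin has a \emph{leading part} $I^\circ$, the quotient of the terms of lowest weight in $I'$ and $I''$. This is a rational function.

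\begin{lemma}[Ziglin \cite{Ziglin,BCRS}]\label{lem:Ziglin}
If the meromorphic germs $I_1,\dots,I_m$ are functionally independent, then there are $m$ polynomials in $I_1,\dots,I_m$ whose leading parts are functionally independent.
\end{lemma}

The lemma is usually stated with all weights equal to $1$. The general case follows by replacing each coordinate of weight $\nu$ by the $\nu$-th power of a new coordinate.

Let $A$ be the vector field on $\bbC^4$, with coordinates $(u,\dot u,z,\dot z)$, given by
\begin{equation}\label{eq:Airy}
\ddot u=0,\qquad \ddot z=uz .
\end{equation}
It is complete and vanishes at the origin. For a vector field $Y$ on $\bbC^k$, we write $Y\times A$ for the product vector field on $\bbC^k\times\bbC^4$.

\begin{prop}\label{prop:periodic}
Let $Y$ be a holomorphic vector field on $\bbC^k$. Suppose that the solution through a point $y_0$ has a real period $T>0$, and that the differential at $y_0$ of the time $T$ map of $Y$ is unipotent. Put $X=Y\times A$, and let $\gamma$ be the periodic orbit of $X$ through $(y_0,0)$, regarded also as an orbit of $\hat X$ in the zero section. Then neither $X$ nor $\hat X$ is meromorphically integrable in a connected neighborhood of $\gamma$.
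\end{prop}

\begin{proof}
By Proposition \ref{prop:lift} it is enough to treat $\hat X$. Put $m=k+4$. Let $\phi$ be the germ at $(y_0,0)$ of the time $T$ map of $X$, and let $\hat\phi$ be its cotangent lift. We first rescale these maps.

Choose affine coordinates $\zeta_1,\dots,\zeta_k$ centered at $y_0$ in which the unipotent differential is triangular:
\[
\zeta_j\circ\phi=\zeta_j+\sum_{l>j}c_{jl}\zeta_l+O(|\zeta|^2).
\]
Give $\zeta_j$ the weight $2k+2j$. Every monomial of $\zeta_j\circ\phi-\zeta_j$ then has weight at least $2k+2j+2$. Give $u,\dot u,z,\dot z$ the weights $2,3,1,2$, and let $\delta_\eps$ multiply each coordinate of weight $\nu$ by $\eps^\nu$. From \eqref{eq:Airy} we get $\delta_\eps^*A=\eps A$. Therefore
\[
\delta_\eps^{-1}\circ\phi\circ\delta_\eps=\mathrm{id}+\eps TA+O(\eps^2),
\]
where $A$ is now viewed as a vector field on $\bbC^m$ with zero $\zeta$-components. The left side is holomorphic in $\eps$ near $0$, on any bounded subset of $\bbC^m$.

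Put $K=4k+4$. Give the weight $K-\nu>0$ to the coordinate dual to a coordinate of weight $\nu$. The corresponding dilation $\Delta_\eps$ of $T^*\bbC^m$ is the cotangent lift of $\delta_\eps$, followed by multiplication by $\eps^K$ in the fibers. This multiplication commutes with all cotangent lifts. So $\Delta_\eps$ multiplies the symplectic form by $\eps^K$, and
\begin{equation}\label{eq:rescaled}
\Phi_\eps:=\Delta_\eps^{-1}\circ\hat\phi\circ\Delta_\eps=\mathrm{id}+\eps T\hat A+O(\eps^2).
\end{equation}

Now suppose that $\hat X$ has $m$ functionally independent first integrals in involution, meromorphic near $\gamma$. Their germs $I_1,\dots,I_m$ at the origin of our coordinates are invariant under $\hat\phi$. By Lemma \ref{lem:Ziglin} we may assume that $I_1^\circ,\dots,I_m^\circ$ are functionally independent. Let $\nu_j$ be the weight of $I_j^\circ$, and put $I_{j,\eps}=\eps^{-\nu_j}I_j\circ\Delta_\eps$. Near a generic point of $T^*\bbC^m$ this function is holomorphic, including in $\eps$ at $\eps=0$, and $I_{j,0}=I_j^\circ$. We have
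\[
I_{j,\eps}\circ\Phi_\eps=I_{j,\eps},\qquad \{I_{j,\eps},I_{l,\eps}\}=0 .
\]
Differentiating the first identity at $\eps=0$ and using \eqref{eq:rescaled} gives $\hat A(I_j^\circ)=0$. The second gives $\{I_j^\circ,I_l^\circ\}=0$. So $\hat A$ has $m$ independent rational first integrals in involution.

The vector field $\hat A$ has the solution $u=t$, $\dot u=1$, with all other coordinates equal to zero. The variational equation along this line contains the Airy equation $\ddot z=tz$ as a direct summand. The Galois group of the Airy equation over $\bbC(t)$ is $SL_2(\bbC)$ \cite{PS}. Hence the Galois group of the variational equation maps onto $SL_2(\bbC)$, which contradicts Theorem \ref{thm:MR}.
\end{proof}

\section{Forced oscillators and transcendental equations}

Let $\sigma$ be the entire function $\sigma(a)=\sin(4a)/(4a)$. Consider a system of equations in complex unknowns $a=(a_1,\dots,a_r)$, of the form
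\begin{equation}\label{eq:Sigma}
\Sigma:\qquad E_l(a)=0\quad(1\le l\le s),\qquad \sigma(a_j)=a_{e+j}\quad(1\le j\le e),
\end{equation}
where $2e\le r$ and the $E_l$ are real polynomials of degree at most $2$. Let $\tilde E_l$ be obtained from $E_l$ by replacing each monomial $a_ja_k$ $(j\le k)$ by $x_jy_k$, and each monomial $a_j$ by $x_j\eta$.

We attach to $\Sigma$ the following Newton system, with complex unknown functions:
\begin{align}
&\ddot\xi=-\xi,\qquad \ddot\eta=-\eta,\qquad \ddot x_j=-x_j,\qquad \ddot y_j=-y_j &&(1\le j\le r),\label{eq:osc}\\
&\ddot\chi_j=-\chi_j-3x_j^2+2x_jy_j-3y_j^2 &&(1\le j\le e),\label{eq:chi}\\
&\ddot\psi_j=-\bigl(\tfrac14+2x_j+\chi_j\bigr)\psi_j-\bigl(\tfrac12+x_j+y_j\bigr) &&(1\le j\le e),\label{eq:psi}\\
&\ddot w_k=G_k .\label{eq:w}
\end{align}
There is one unknown $w_k$ for each polynomial $G_k$ in the list
\[
\begin{array}{lll}
\text{(G1)}& \xi^2,\quad \eta^2,\quad \xi\eta-1;&\\[2pt]
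\text{(G2)}& x_j\xi,\quad y_j\eta,\quad x_j\eta-y_j\xi&(1\le j\le r);\\[2pt]
\text{(G3)}& \chi_j\xi,\quad \chi_j\eta&(1\le j\le e);\\[2pt]
\text{(G4)}& \tilde E_l&(1\le l\le s);\\[2pt]
\text{(G5)}& \psi_j+2x_{e+j}\eta&(1\le j\le e).
\end{array}
\]
Denote by $Y_\Sigma$ the corresponding vector field, which is quadratic. Each of the equations \eqref{eq:osc}--\eqref{eq:w} is linear in its own unknown once the preceding ones are solved, so $Y_\Sigma$ is complete.

The forcing term in \eqref{eq:chi} contains only the harmonics $1$ and $e^{\pm2it}$. Hence \emph{every solution of \eqref{eq:osc} and \eqref{eq:chi} is $2\pi$-periodic}. We write $\langle g\rangle$ for the mean value of a $2\pi$-periodic function $g$. The mean values of the $G_k$ are the drifts mentioned in the introduction.

\begin{prop}\label{prop:dichotomy}
If $\Sigma$ has no solution in $\bbC^r$, then $Y_\Sigma$ has a time function. If $\Sigma$ has a solution, then $Y_\Sigma$ has a non-constant $2\pi$-periodic solution whose Floquet multipliers are all equal to $1$ or $-1$.
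\end{prop}

The proof rests on two computations. The first one produces the function $\sigma$. It amounts to a special case of the sum rule for Bessel functions in \cite{Newberger}, and we prove it directly.

\begin{lemma}\label{lem:mean}
For every $a\in\bbC$, the homogeneous part of the equation
\begin{equation}\label{eq:Hill}
\ddot\psi=-\bigl(\tfrac14+2ae^{it}+4a^2\cos^2t\bigr)\psi-\bigl(\tfrac12+2a\cos t\bigr)
\end{equation}
has both Floquet multipliers equal to $-1$. So \eqref{eq:Hill} has a unique $2\pi$-periodic solution. Its mean value is $-2\sigma(a)$.
\end{lemma}

\begin{proof}
Put $\alpha(t)=\frac12+2a\cos t$ and $\theta=-i\,d/dt$. Then $\theta(\alpha)+\alpha^2=\frac14+2ae^{it}+4a^2\cos^2t$, so \eqref{eq:Hill} reads
\[
(\theta+\alpha)\bigl((\theta-\alpha)\psi-1\bigr)=0 .
\]
The homogeneous equation is the product of two first order equations, and its multipliers are $\exp\bigl(\pm i\int_0^{2\pi}\alpha\bigr)=-1$.

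The function $B(t)=\exp\bigl(i\int_0^t\alpha\bigr)$ satisfies $B(t+2\pi)=-B(t)$. It follows that
\[
\psi(t)=\frac i2\int_{t-2\pi}^{t}\frac{B(t)}{B(t')}\,dt'
\]
is $2\pi$-periodic and satisfies $(\theta-\alpha)\psi=1$. It is therefore the periodic solution of \eqref{eq:Hill}. For $t'=t-2\vartheta$ we have
\[
B(t)/B(t')=\exp\bigl(i\vartheta+4ia\sin\vartheta\,\cos(t-\vartheta)\bigr),
\]
and so
\[
\langle\psi\rangle=\frac{i}{2\pi}\int_0^\pi\!\!\int_0^{2\pi}(\cos\vartheta+i\sin\vartheta)\,e^{4ia\sin\vartheta\cos\varphi}\,d\varphi\,d\vartheta .
\]
The term in $\cos\vartheta$ vanishes, by the symmetry $\vartheta\mapsto\pi-\vartheta$. The other term is $-1/(2\pi)$ times the integral of $e^{4iax}$ over the unit sphere of $\bbR^3$, where $x=\sin\vartheta\cos\varphi$ is a Cartesian coordinate. Hence
\[
\langle\psi\rangle=-\int_{-1}^1e^{4iax}\,dx=-2\sigma(a).\qedhere
\]
\end{proof}

A change of time $t\mapsto\pm t+c$, with $c\in\bbC$, preserves the equations \eqref{eq:osc}--\eqref{eq:w} and the mean values of periodic entire functions. It replaces the monodromy of a linear periodic equation by a conjugate of itself or of its inverse.

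\begin{lemma}\label{lem:constraints}
Along a solution of \eqref{eq:osc} and \eqref{eq:chi}, the polynomials {\rm(G1)--(G3)} all have mean zero if and only if, after such a change of time,
\begin{equation}\label{eq:normal}
\xi=e^{it},\quad \eta=e^{-it},\quad x_j=a_je^{it},\quad y_j=a_je^{-it},\quad \chi_j=4a_j^2\cos^2t
\end{equation}
for some $a\in\bbC^r$. The functions \eqref{eq:normal} form a solution for every $a$. Along it, each equation \eqref{eq:psi} has both multipliers equal to $-1$ and a unique $2\pi$-periodic solution $\psi_j$, and
\begin{equation}\label{eq:means}
\langle\tilde E_l\rangle=E_l(a),\qquad \langle\psi_j+2x_{e+j}\eta\rangle=2\bigl(a_{e+j}-\sigma(a_j)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=be^{it}+ce^{-it}$ and $\eta=b'e^{it}+c'e^{-it}$. The means of (G1) vanish if and only if $bc=b'c'=0$ and $bc'+cb'=1$. This says that $\xi=1/\eta$ is a nonzero multiple of $e^{it}$ or of $e^{-it}$. After a change of time, $\xi=e^{it}$ and $\eta=e^{-it}$.

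Next, $\langle x_j\xi\rangle=\langle y_j\eta\rangle=0$ says that $x_j=a_je^{it}$ and $y_j=a_j'e^{-it}$ for some constants $a_j,a_j'$. The last mean in (G2) is then $a_j-a_j'$.

When $a_j=a_j'$, the function $(x_j+y_j)^2=4a_j^2\cos^2t$ solves \eqref{eq:chi}. Any other solution differs from it by a combination of $e^{it}$ and $e^{-it}$, whose two coefficients are the means of (G3). This proves the first two assertions.

Along \eqref{eq:normal} we have $x_jy_k=a_ja_k$ and $x_j\eta=a_j$, and \eqref{eq:psi} is equation \eqref{eq:Hill} with $a=a_j$. The remaining assertions follow from Lemma \ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
Let $\beta\in\bbC^N$, with $N=4+4r+2e$, be the vector of positions and velocities of the unknowns in \eqref{eq:osc} and \eqref{eq:chi}. Let $\Psi\in\bbC^{2e}$ be the vector of the $\psi_j$ and $\dot\psi_j$. Since the $G_k$ are affine in $\Psi$, the time $2\pi$ map $\phi_{2\pi}$ of $Y_\Sigma$ has the form
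\begin{equation}\label{eq:period}
\begin{aligned}
\beta&\mapsto\beta, &\qquad \Psi&\mapsto M(\beta)\Psi+n(\beta),\\
\dot w_k&\mapsto\dot w_k+L_k(\beta)\Psi+c_k(\beta), &\qquad w_k&\mapsto w_k+2\pi\dot w_k+h_k(\beta,\Psi).
\end{aligned}
\end{equation}
Here the matrix $M$, the vector $n$, the row vectors $L_k$ and the functions $c_k,h_k$ are entire.

Suppose that $\Sigma$ has a solution $a$. Take the functions \eqref{eq:normal} and the periodic solutions $\psi_j$. By Lemma \ref{lem:constraints} every $G_k$ is then periodic with mean zero, so it has a periodic second primitive $w_k$. This gives a non-constant $2\pi$-periodic solution of $Y_\Sigma$. The differential of \eqref{eq:period} is block triangular, and its diagonal blocks are $M(\beta)$ and identity matrices. The only eigenvalue of $M(\beta)$ is $-1$, so all the multipliers are $\pm1$.

Suppose now that $\Sigma$ has no solution. Put $D=\det(1-M)$, and let $M^\sharp$ be the adjugate of $1-M$, so that $M^\sharp(1-M)=D\cdot 1$. If $G_k$ is of type (G1)--(G4), then $L_k=0$, and we put
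\[
\rho_k=\dot w_k,\qquad f_k=c_k .
\]
If $G_k$ is of type (G5), we put
\[
\rho_k=D\dot w_k+L_kM^\sharp\Psi,\qquad f_k=Dc_k+L_kM^\sharp n .
\]
These functions are entire, the $f_k$ depend only on $\beta$, and \eqref{eq:period} gives in both cases
\begin{equation}\label{eq:drift}
\rho_k\circ\phi_{2\pi}=\rho_k+f_k(\beta).
\end{equation}

We claim that the $f_k$ have no common zero in $\bbC^N$. Assume that $\beta$ is one. For types (G1)--(G4) we have $f_k=2\pi\langle G_k\rangle$. By Lemma \ref{lem:constraints}, the solution starting at $\beta$ has the form \eqref{eq:normal} after a change of time, with $E_l(a)=0$ for all $l$, and the only eigenvalue of $M(\beta)$ is $-1$. In particular $D(\beta)\ne0$, and the periodic solution of \eqref{eq:psi} starts at $\Psi_0=D^{-1}M^\sharp n$. For type (G5) we thus have
\[
0=f_k(\beta)=D\,(c_k+L_k\Psi_0)=2\pi D\,\langle G_k\rangle ,
\]
the mean being taken along this periodic solution. By \eqref{eq:means}, $\sigma(a_j)=a_{e+j}$ for all $j\le e$. So $a$ solves $\Sigma$, a contradiction.

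By Cartan's Theorem B, finitely many entire functions on $\bbC^N$ without a common zero generate the unit ideal \cite{Hormander}. So there are entire functions $g_k(\beta)$ with $\sum_k g_kf_k=1$. Put $\rho=\sum_kg_k(\beta)\rho_k$. Since $\phi_{2\pi}$ fixes $\beta$, \eqref{eq:drift} gives $\rho\circ\phi_{2\pi}=\rho+1$. By Lemma \ref{lem:average}, $Y_\Sigma$ has a time function.
\end{proof}

\section{Diophantine equations and integrability}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich} says that from a machine enumerating a set $S\subset\bbN$ one can compute a polynomial $W$ with integer coefficients such that
\begin{equation}\label{eq:DPRM}
S=\{n_0\in\bbZ:\ W(n_0,n_1,\dots,n_k)=0\text{ for some }n_1,\dots,n_k\in\bbZ\}.
\end{equation}
To pass from integer to complex unknowns, we use the existential definition of $\bbZ$ in the complex exponential field which is attributed to Laczkovich (see \cite{KMO}).

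\begin{lemma}\label{lem:encoding}
From a machine enumerating $S\subset\bbN$ one can compute a family of systems $\Sigma_\lambda$ of the form \eqref{eq:Sigma}, $\lambda\in\bbR$, such that $\Sigma_\lambda$ has a complex solution if and only if $\lambda\in S$. In this family $E_1=a_r-\lambda$, and the other $E_l$ have rational coefficients independent of $\lambda$.
\end{lemma}

\begin{proof}
Call a subset of $\bbC^n$ \emph{definable} if it is a projection of the solution set of a finite system of equations built from rational constants, addition, multiplication and $\sigma$. Products, intersections and projections of definable sets are definable.

If $16b^2+a^2=0$, then $a\sigma(b)=\sinh a$ and $\frac a2\sigma(\frac b2)=\sinh\frac a2$. Hence
\[
c=e^a\iff\exists\, b:\quad 16b^2+a^2=0,\quad c=1+a\sigma(b)+\tfrac12a^2\sigma(b/2)^2 ,
\]
and the graph of the exponential is definable. So are $\bbQ$ and $\bbZ$, because
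\begin{align*}
n\in\bbQ&\iff\exists\, b,b',c:\quad e^b=e^c=1,\quad bb'=1,\quad nb=c,\\
n\in\bbZ&\iff n\in\bbQ\ \text{ and }\ \exists\, b:\quad e^b=2,\quad e^{nb}\in\bbQ .
\end{align*}
For the last equivalence, note that $|e^{nb}|=2^n$ when $n$ is real and $e^b=2$, and that a rational power $2^n$ is rational only for $n\in\bbZ$. Conversely, for $n\in\bbZ$ one takes $b=\log2$.

By \eqref{eq:DPRM}, $S$ is definable, by a system that can be written down explicitly. Introducing a new unknown for each subterm, and separate copies for the argument and the value of each occurrence of $\sigma$, brings this system to the form \eqref{eq:Sigma}. We number the unknowns so that $S$ is the projection to the coordinate $a_r$, and we add the equation $a_r-\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Let $Y_\lambda=Y_{\Sigma_\lambda}$. The parameter $\lambda$ occurs only in one equation, which is $\ddot w_k=x_r\eta-\lambda$, and all other coefficients are rational.

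The periodic solutions found in Section 4 are not real, so we separate real and imaginary parts. Writing each unknown of $Y_\lambda$ as $q'+iq''$, we obtain a real Newton system $Y'_\lambda$ with twice as many unknowns. Its force is quadratic with rational coefficients, apart from a constant term $-\lambda$ in one component, which we number first. In the coordinates $q'+iq''$ and $q'-iq''$, the complexification of $Y'_\lambda$ is $Y_\lambda\times Y_\lambda$. We define
\[
X_\lambda=Y'_\lambda\times A .
\]
This is a complete vector field of the form required in the theorem. By Section 2, $H_\lambda$ is the Hamiltonian of its cotangent lift.

(i) If $\lambda\notin S$, then $\Sigma_\lambda$ has no solution, and $Y_\lambda$ has a time function by Proposition \ref{prop:dichotomy}. Regarded as a function of the first factor, it is a time function of $X_\lambda$. Proposition \ref{prop:time} gives $2d-1$ independent entire first integrals of $X_\lambda$ which are real on $\bbR^{2d}$. By Proposition \ref{prop:lift}, these functions together with $H_\lambda$ make $H_\lambda$ integrable à la Liouville.

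(ii) If $\lambda\in S$, then Proposition \ref{prop:dichotomy} gives a non-constant $2\pi$-periodic solution $y(t)$ of $Y_\lambda$ with multipliers $\pm1$. For real $t$, the pair $\bigl(y(t),\overline{y(t)}\bigr)$ is a real periodic solution of $Y'_\lambda$, again with multipliers $\pm1$. So the differential of the time $4\pi$ map is unipotent, and Proposition \ref{prop:periodic} applies with $T=4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Apply Theorem \ref{thm:pencil} to a set $S$ which is recursively enumerable but not recursive, and let $\lambda$ run through $\bbN$. The $X_\lambda$ are quadratic vector fields with rational coefficients in the fixed dimension $2d$. The substitution $p_j=p_j'+p_j''$, $P_j=\frac12(p_j'-p_j'')$ extends to a linear symplectic change of coordinates over $\bbQ$ which sends positions to positions. It turns $H_\lambda$ into
\[
\frac12\sum_{j=1}^d\bigl(p_j'^{\,2}-p_j''^{\,2}\bigr)+V_\lambda ,
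\]
where $V_\lambda$ is a cubic polynomial over $\bbQ$ in the $2d$ positions. In each of the three categories, both $X_\lambda$ and $H_\lambda$ are integrable if and only if $\lambda\notin S$. An algorithm for (a) or for (b) would therefore decide $S$.
\end{proof}

\begin{remark}
The non-integrable systems constructed here pass the test of \cite{AZ} along every solution and at every order. Indeed, $X_\lambda$ is complete, and it has no zero because \eqref{eq:osc} forces $\xi=0$ at an equilibrium, whereas (G1) forces $\xi\eta=1$. So each solution curve $\Gamma$ is isomorphic to $\bbC$ or $\bbC^*$, and the variational equations have no singular point on it. Their Galois groups over the field of meromorphic functions on $\Gamma$ are then the Zariski closures of cyclic monodromy groups, and are Abelian. The group $SL_2(\bbC)$ appears only after the rescaling of Section 3.
\end{remark}

\end{document}
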